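\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.}\ }{\hfill$\Box$\vspace{1em}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\link}[1]{\overset{#1}{\longleftrightarrow}}

\title{Locally planar graphs: Schnyder woods, necks\\ and three-dimensional boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomassen proved that every planar graph is the intersection graph of axis-parallel boxes in $\R^3$. Esperet and Joret conjectured that the same holds for graphs embedded on a fixed surface without short non-contractible cycles. We prove this conjecture for every orientable surface, where five dimensions were known to suffice. A topological obstruction shows that it fails on every other surface. The proof cuts the surface into triangular patches and gives each of them a Schnyder wood. Most of these woods are glued into two orthogonal surfaces facing each other, and the remaining ones form necks between the two.
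\end{abstract}

\section{Introduction}

Graphs are finite and simple, and surfaces are closed and connected. A cycle of an embedded graph is \emph{contractible} if it bounds a disk. The \emph{edge-width} of the embedding is the length of a shortest non-contractible cycle, and is infinite if there is none. Graphs of large edge-width are called \emph{locally planar}. A \emph{map} is an embedded graph whose faces are disks, and a \emph{triangulation} is a map whose faces are triangles.

A \emph{box} of $\R^d$ is a product of $d$ closed intervals. A family of boxes, one for each vertex, \emph{represents} a graph if two boxes meet exactly when their vertices are adjacent. The least $d$ for which such a family exists is the \emph{boxicity} of the graph~\cite{Rob69}. The octahedron has boxicity three, and no planar graph needs more:

\begin{theorem}[Thomassen \cite{Tho86}]
\label{th:planar}
Planar graphs have boxicity at most three.
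\end{theorem}

On other surfaces the boxicity grows with the genus $g$. Its maximum is of order $\sqrt{g\log g}$ by results of Esperet~\cite{Esp16} and of Scott and Wood~\cite{SW20}. However, several theorems on planar graphs survive for locally planar graphs, such as $5$-colorability~\cite{Tho93} and $5$-choosability~\cite{DKM08}. Esperet and Joret showed that the boxicity of locally planar graphs is bounded by an absolute constant, and proposed the following.

\begin{conjecture}[\cite{EJ13}]
\label{conj}
For every surface $\Sigma$ there is an integer $w$ such that every graph embedded on $\Sigma$ with edge-width at least $w$ has boxicity at most three.
\end{conjecture}

To our knowledge, the best result in this direction is that of Esperet~\cite{Esp17}, who obtained boxicity at most five on orientable surfaces. We decide the conjecture for every surface.

\begin{theorem}
\label{th:main}
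For every $g$ there is an integer $w_g$ such that every graph embedded on the orientable surface of genus $g$ with edge-width at least $w_g$ has boxicity at most three.
\end{theorem}

\begin{theorem}
\label{th:non}
Every non-orientable surface has triangulations of arbitrarily large edge-width and of boxicity at least four.
\end{theorem}

Theorem~\ref{th:main} is our main result. Theorem~\ref{th:non} follows from standard topological facts, and is included to show that orientability is exactly the right hypothesis. Esperet~\cite{Esp17} also showed that deleting $O(g)$ vertices brings the boxicity down to five. With a larger number of deletions, still independent of the size of the graph, we reach three.

\begin{corollary}
\label{cor:delete}
There is a function $F$ such that every graph of orientable genus $g$ has a set of at most $F(g)$ vertices whose removal leaves a graph of boxicity at most three.
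\end{corollary}

Our starting point is the work of Gon\c{c}alves and L\'ev\^eque~\cite{GL14} on toroidal maps, from which we borrow two ideas. First, they build a Schnyder wood by cutting the surface along chordless cycles, taking a planar Schnyder wood in each piece, and making the cuts monochromatic. Second, their coordinates have two scales. A large term records the position of a vertex among the monochromatic lines, and a small term counts faces. This places the universal cover of the map on an orthogonal surface.

To represent the graph itself, we have to close such a surface up in $\R^3$. We take two orthogonal surfaces facing each other and join them by $g+1$ necks. Each neck consists of twelve Schnyder woods, reflected in various coordinates. The triangulation that we cut may have almost all its vertices of degree at most six. The necks are therefore designed so that at most six cuts meet at a vertex.

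In Section~\ref{sec:boxes}, we turn a Schnyder wood of a patch into boxes, some of whose ends can be moved freely. In Section~\ref{sec:glue}, we glue patches and define the two-scale coordinates. In Section~\ref{sec:template}, we describe the template, a fixed triangulation made of two sheets and their necks. In Section~\ref{sec:existence}, we show that every triangulation of large edge-width can be cut along the template. Theorem~\ref{th:main} is proved in Section~\ref{sec:assembly} and Theorem~\ref{th:non} in Section~\ref{sec:non}.

\section{Schnyder woods and boxes}
\label{sec:boxes}

Colors and coordinates are indexed by $0,1,2$. When several of the letters $i,j,k$ occur together, they denote distinct indices.

\begin{definition}[Patch]
A \emph{patch} is a plane graph $D$ bounded by a cycle, whose inner faces are triangles, given with three distinct \emph{corners} $r_0,r_1,r_2$ in counterclockwise order on this cycle. The \emph{side} $Q_k$ is the boundary path from $r_i$ to $r_j$ that avoids $r_k$. No inner edge may have its two ends on the same side.
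\end{definition}

A plane triangulation is a patch whose sides are single edges. We use the Schnyder woods of~\cite{Sch89} in the form given by Felsner~\cite{Fel01,Fel03}. Each edge carries one colored arc, or two opposite arcs of distinct colors, and a half-edge of color $i$ leaves $r_i$ into the outer face. There is no monochromatic cycle, and each vertex has the \emph{Schnyder property}. This means that it has one outgoing arc of each color, that these occur in counterclockwise order $0,1,2$, and that the arcs entering in color $i$ lie in the sector between the outgoing arcs of colors $j$ and $k$. In a plane triangulation it suffices to check this property at the inner vertices, and to check that the inner edges at $r_i$ enter it in color $i$.

A patch is internally $3$-connected, so it has a Schnyder wood~\cite{Fel01,Mil02}. The following facts are classical~\cite{Fel01,Fel03}.
\begin{itemize}
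\item The arcs of color $i$ lead from any vertex $v$ to $r_i$ along a path $P_i(v)$. For $v\ne r_i$, we write $p_i(v)$ for its second vertex.
\item The three paths $P_i(v)$ meet only at $v$. They cut $D$ into three closed regions, the region $R_i(v)$ being bounded by $P_j(v)$, $P_k(v)$ and $Q_i$.
\item The side $Q_k$ carries color $i$ towards $r_i$ and color $j$ towards $r_j$.
\end{itemize}
A patch with $n$ vertices and $b$ outer edges has $3n-3-b$ edges and $3n-3$ arcs. Hence each inner edge carries a single arc. An inner edge at a vertex of $Q_k$ either leaves it in color $k$ or enters it in another color. An inner edge at $r_i$ enters it in color $i$.

\begin{definition}[Placement]
A \emph{placement} gives each vertex $v$ coordinates $v_0,v_1,v_2$, with $v_i$ real if $v\notin Q_i$ and $v_i=-\infty$ if $v\in Q_i$. For each arc $u\to v$ of color $i$, we require that $u_i<v_i$, and that $v_j<u_j$ unless $u,v\in Q_j$.
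\end{definition}

Let $f_i(v)$ be the number of faces in $R_i(v)$. The \emph{region vectors} $(f_0(v),f_1(v),f_2(v))$ form a placement~\cite{Fel01}, once zeros are replaced by $-\infty$. Applying an increasing function to one coordinate of a placement gives another placement.

\begin{lemma}
\label{lem:order}
If $v\notin Q_i$ and $w\in R_i(v)\setminus\{v\}$, then $w_i<v_i$.
\end{lemma}

\begin{proof}
Along $P_j(v)$ and $P_k(v)$, coordinate $i$ drops at the first step and never increases. If $w$ is on neither path, then $P_i(w)$ meets one of them at a vertex $z$ on its way to $r_i$, and $w_i<z_i\le v_i$.
\end{proof}

The box of a vertex $v$ has a lower \emph{end} $i^-(v)$ and an upper end $i^+(v)$ in each coordinate $i$. Choose for each side $Q_k$ a \emph{direction} $j\neq k$. The following ends are \emph{free}:
\begin{itemize}
\item the ends $k^-$ and $i^+$ of all the vertices of a side $Q_k$ of direction $j$;
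\item the end $i^+$ of the corner $r_i$, for each $i$.
\end{itemize}
The other ends are \emph{fixed}, and are given by
$$i^-(v)=v_i,\qquad i^+(v)=p_i(v)_i .$$
For triangulations this formula appears in the proof of Theorem~\ref{th:planar} by Bremner et al.~\cite{B13}. What we need in addition is the freedom of the free ends.

\begin{lemma}
\label{lem:box}
Give any values to the free ends such that, in each coordinate, the free lower ends are smaller and the free upper ends are larger than all fixed ends. Then the boxes represent $D$.
\end{lemma}

\begin{proof}
Which boxes meet does not depend on the values chosen, so we take the free ends infinite.

Let $u\to v$ be an arc of color $i$. The number $v_i$ lies in the $i$-th intervals of both boxes. As $v_j\le u_j$, it remains to check that $u_j\le j^+(v)$. This is clear if $v=r_j$. Otherwise let $w=p_j(v)$. Suppose first that $vw$ is an inner edge. Then it enters $w$ inside $R_j(w)$. Moreover $v$ is on neither $P_i(w)$ nor $P_k(w)$, because $v_i>w_i$ and $v_k>w_k$. Suppose next that $vw$ is an outer edge. Then $v$ is on just one of these two paths, and that path runs along the outer face. In both cases all the neighbors of $v$ are in $R_j(w)$. So $u_j\le w_j$ by Lemma~\ref{lem:order}.

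Now let $u,v$ be distinct and non-adjacent. Suppose that $u$ is on none of the three paths from $v$, and let $R_i(v)$ be the region containing it. Then $v\notin Q_i$, and $u$ is on no side other than $Q_i$, so $i^+(u)$ is fixed. Since $p_i(u)\in R_i(v)\setminus\{v\}$, Lemma~\ref{lem:order} gives $i^+(u)<i^-(v)$.

Suppose finally that $u\in P_i(v)$, so that $p_i(v)_i<u_i$. This separates the two boxes unless $i^+(v)$ is free. In that case $v$ is on a side $Q_k$ of direction $j$, and $u$ is further along $Q_k$ towards $r_i$. Then $v\in P_j(u)$, so $p_j(u)_j<v_j$. As $u\neq r_j$, the vertex $u$ is not on $Q_i$. Hence $j^+(u)$ is fixed, and the boxes are disjoint.
\end{proof}

Walk towards $r_j$ along a side $Q_k$ of direction $j$. The end $j^+$ of each vertex equals the end $j^-$ of the next one. These numbers are fixed and strictly increasing. We call them the \emph{breakpoints} of the side. On the same walk, the ends $i^-$ of the vertices other than $r_j$ are fixed and strictly decreasing.

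\section{Gluing Schnyder woods}
\label{sec:glue}

Let $H$ be a triangulation of a surface, some of whose edges are grouped into disjoint \emph{bundles}. The edges of a bundle are directed towards a common head, and are consecutive around it. To \emph{zip} a bundle is to let some of its consecutive edges merge before they reach the head. Edges that have merged stay together, so the bundle becomes a tree directed towards its head.

\begin{definition}[Model]
A \emph{model} of $H$ in a triangulation $G$ is a subgraph of $G$ obtained from $H$, up to a homeomorphism of the surface, by zipping bundles and subdividing edges.
\end{definition}

Each edge of $H$ is then represented by a path, and each face $F$ by a disk $D_F$ bounded by a cycle. The corners of $D_F$ are the vertices of $F$, with one exception. If two edges of $F$ are in the same bundle, their head is replaced by the vertex where they merge. The model is \emph{chordless} if every $D_F$ is a patch.

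In the rest of this section, $H$ is a plane triangulation with a Schnyder wood. A bundle consists of all the inner edges entering a vertex in a given color. An angle at $v$ has \emph{label} $i$ if it lies in $R_i(v)$. The angles of an inner face are labeled $0,1,2$ in counterclockwise order. An inner edge of color $i$ has label $i$ on both sides of its head, and labels $j$ and $k$ on the two sides of its tail. We number the corners of each $D_F$ by these labels.

Let $P$ be a plane triangulation containing a chordless model of $H$, with the same outer triangle as $H$. Choose a Schnyder wood of each patch $D_F$ and keep the arcs on its inner edges. Give each path of the model the direction and the color of the edge that it represents. The next lemma adapts the gluing of~\cite{GL14}.

\begin{lemma}
\label{lem:glue}
The result is a Schnyder wood of $P$.
\end{lemma}

\begin{proof}
There is nothing to check inside a patch. At a vertex of $H$, each incident patch adds only entering arcs, whose color is the label of the angle.

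Any other vertex $v$ of the model lies on a tree of some color $i$. It is interior to a side $Q_k$ of one patch and to a side $Q_j$ of another. Starting from the outgoing edge of the tree, the first patch contributes entering arcs of color $j$, then one outgoing arc of color $k$, then entering arcs of color $i$. The second patch contributes the same on the other side, with $j$ and $k$ exchanged. Between them lie entering edges of the tree and corners of label $i$, which only add entering arcs of color $i$. So $v$ has the Schnyder property.
\end{proof}

Let $h$ be a placement of $H$, in which each value $-\infty$ is replaced by a real number smaller than all the finite values of the same coordinate. For an inner face $F$, let $o_F$ be the point whose coordinate $i$ is that of the vertex of $F$ with label $i$. By Lemma~\ref{lem:order}, $o_F$ is the coordinatewise maximum of $h$ on $F$. We define the \emph{coarse position} $\lambda(v)$ of a vertex $v$ of $P$ as follows.
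\begin{itemize}
\item If $v$ is a vertex of $H$, then $\lambda(v)=h(v)$.
\item If $v$ is interior to $D_F$, then $\lambda(v)=o_F$.
\item Otherwise $v$ is on a tree of some color $i$ with some head $w$. Then $\lambda_i(v)=h_i(w)$. For $j\ne i$, $\lambda_j(v)$ is the minimum of $h_j(c)$ over the edges $c\to w$ whose path contains $v$.
\end{itemize}
Observe that
\begin{equation}
\label{eq:above}
\lambda(v)\ge h(w)\quad\text{coordinatewise,}
\end{equation}
where $w$ is respectively $v$ itself, any vertex of $F$, or the head of the tree.

\begin{lemma}
\label{lem:coarse}
\begin{description}
\item[(i)] For $v\in D_F$ and each $k$, we have $\lambda_k(v)\le (o_F)_k$, with equality if $v$ is not on the side $Q_k$ of $D_F$.
\item[(ii)] For each inner arc $u\to v$ of $P$ of color $i$, we have $\lambda_i(u)\le\lambda_i(v)$ and $\lambda_j(v)\le\lambda_j(u)$.
\end{description}
\end{lemma}

\begin{proof}
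(i) This is immediate for interior vertices and for corners. Let $v$ be interior to the side $Q_k$, and let this side lie on the path of an edge $c\to w$ of color $i$. Then $\lambda_i(v)=h_i(w)=(o_F)_i$ and $\lambda_k(v)\le h_k(c)\le(o_F)_k$. The label of $c$ in $F$ is $j$. The other paths through $v$ come from the edges that follow $c\to w$ in its bundle, going away from $F$. In the face between $c$ and the next tail $c'$, the label of $c$ is $k$ and that of $c'$ is $j$. So $h_j(c')>h_j(c)$, and the same holds at each further step. Thus $\lambda_j(v)=h_j(c)=(o_F)_j$.

(ii) On the paths of the model this follows from the definition. For an inner arc $u\to v$ of color $i$ of a patch, we have $v\notin Q_i$ and $u\notin Q_j$, so (i) applies.
\end{proof}

Fix $\eps>0$ smaller than half of every nonzero difference between two values of a coordinate of $h$. For each coordinate $i$ and each value $\ell$ of $\lambda_i$, choose any increasing function $\varphi_{i,\ell}:\R\to(-\eps,\eps)$. With $f_i$ taken in the Schnyder wood of $P$, put
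\begin{equation}
\label{eq:two}
v_i=\lambda_i(v)+\varphi_{i,\lambda_i(v)}\big(f_i(v)\big)
\end{equation}
for every $v$ that is not on the side $Q_i$ of $P$. By Lemma~\ref{lem:coarse}.(ii), this is a placement of $P$: ties in the first term are broken correctly by the second one. We apply Lemma~\ref{lem:box} to it, with the free lower ends of the outer vertices given by $h$. This yields a representation of $P$ in which the lower corner of every box is within $\eps$ of its coarse position in each coordinate.

\section{Sheets and necks}
\label{sec:template}

Fix $g\ge1$ and put $s=g+1$. We use the two isometries
$$\tau(x_0,x_1,x_2)=(x_2,x_0,x_1),\qquad \rho(x_0,x_1,x_2)=(-x_1,-x_0,-x_2).$$
They generate a group of order six.

A \emph{sheet} is the following plane triangulation, given with a Schnyder wood. Start from the triangle $r_0r_1r_2$ and put $u_0=r_1$. For $t=1,\dots,s$, insert a vertex $u_t$ in the face $r_0u_{t-1}r_2$, with arcs of colors $0,1,2$ to these three vertices respectively. Then, in each face $(U,V,W)=(u_t,u_{t-1},r_2)$, insert a triangle $XYZ=X_tY_tZ_t$ with the arcs
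$$\begin{array}{llll}
\text{color }0: & X\to U, & Y\to U, & Z\to X,\\
\text{color }1: & X\to Y, & Y\to V, & Z\to V,\\
\text{color }2: & X\to W, & Y\to Z, & Z\to W.
\end{array}$$
The faces $X_tY_tZ_t$ are the \emph{holes}. Let $L=100s$, $\delta_t=t/(4s)$ and $m_t=(12t,-12t,\delta_t)$. The following is a placement:
$$h(r_0)=(2L,-L,-L),\quad h(r_2)=(-L,-L,8),\quad h(u_t)=(12t+8,\,-12t-4,\,-3+t/s),$$
$$h(X_t)=m_t+(2,-1,0),\quad h(Y_t)=m_t+(0,2,-1),\quad h(Z_t)=m_t+(-1,0,2).$$
It remains a placement if every $\delta_t$ is replaced by $-\delta_t$.

Let $S$ be a sheet with the first placement. Let $S'$ be a sheet with the second placement, whose vertices carry primes and to all of whose points and boxes we apply $\rho$. Thus the hole $X'_tY'_tZ'_t$ is also centered at $m_t$, and the positions $h(w')$ for $S'$ describe upper corners of boxes.

\begin{lemma}
\label{lem:far}
\begin{description}
\item[(i)] For any vertices $w$ of $S$ and $w'$ of $S'$, some coordinate of $h(w)$ exceeds that of $h(w')$.
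\item[(ii)] If $w\in S$ is not one of $X_t,Y_t,Z_t$, then some coordinate of $h(w)-m_t$ exceeds $7$. Symmetrically, if $w'\in S'$ is not one of $X'_t,Y'_t,Z'_t$, then some coordinate of $h(w')-m_t$ is less than $-7$.
\end{description}
\end{lemma}

\begin{proof}
(i) Use coordinate $0$ if $w=r_0$, and coordinate $1$ if $w'=r'_0$. Otherwise use coordinate $2$ if $w=r_2$ or $w'=r'_2$. In the remaining cases, the sum of the coordinates is positive for $w$ and negative for $w'$.

(ii) Use coordinate $2$ for $r_2$. Use coordinate $0$ for $r_0$, for $u_{t'}$ with $t'\ge t$, and for the holes of index greater than $t$. Use coordinate $1$ for the other vertices.
\end{proof}

For each $t$, remove the two holes of index $t$ and join their boundaries by a \emph{neck}. Dropping the index, the neck is the cylinder with three new vertices $a,b,c$ and the twelve faces
$$\begin{array}{llllll}
aXY, & bYZ, & cZX, & abY, & bcZ, & caX,\\
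cX'Y', & bY'Z', & aZ'X', & cbY', & baZ', & acX'.
\end{array}$$
The result is the \emph{template} $H_g$, whose bundles are those of the two sheets. All the necks are attached in the same way, so $H_g$ triangulates the orientable surface of genus $g$.

We let $\tau$ act on a neck as the permutation $(a\,b\,c)(X\,Y\,Z)(X'\,Z'\,Y')$, and $\rho$ as $(a\,c)(X\,X')(Y\,Y')(Z\,Z')$. The \emph{cells} of a neck are its vertices, edges and faces. A cell is \emph{new} if it involves $a$, $b$ or $c$. Taking $m_t$ as the origin, we give each cell $\alpha$ a \emph{nominal box} $T(\alpha)$. The assignment commutes with $\tau$ and $\rho$, and is determined by
$$\begin{array}{ll}
T(a)=[0,3]\times[-2,2]\times[-3,0], & T(X)=[2,\infty)\times[-1,2]\times[0,\infty),\\
T(aX)=[2,3]\times[-1,2]\times\{0\}, & T(XY)=[3,\infty)\times\{2\}\times[0,2],\\
T(aY)=[0,3]\times\{2\}\times[-1,0], & T(ab)=\{0\}\times[1,2]\times[-2,-1],\\
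T(aXY)=\{(3,2,0)\}, & T(abY)=\{(0,2,-1)\}.
\end{array}$$
For instance, applying $\tau$ gives
$$\begin{array}{ll}
T(b)=[-3,0]\times[0,3]\times[-2,2], & T(c)=[-2,2]\times[-3,0]\times[0,3],\\
T(Y)=[0,\infty)\times[2,\infty)\times[-1,2], & T(Z)=[-1,2]\times[0,\infty)\times[2,\infty),\\
T(bY)=\{0\}\times[2,3]\times[-1,2].
\end{array}$$
The nominal box of a cell is contained in those of its vertices. The nominal box of a new cell is contained in $[-3,3]^3$. For a face $F$ of the neck, we write $T(F)=\{o_F\}$.

\begin{lemma}
\label{lem:cells}
If $\alpha$ is new and $T(\alpha)$ meets $T(\beta)$, then $\alpha$ and $\beta$ lie on a common face of the neck.
\end{lemma}

\begin{proof}
Non-adjacent vertices of the neck have disjoint nominal boxes. Indeed, up to symmetry, such a pair is either $a,Z$ or a pair formed by a vertex of each hole. The first is separated by coordinate $2$, and the second by the sign of $x_0+x_1+x_2$.

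So the vertices of $\alpha$ and $\beta$ together form a clique, which contains $a$, $b$ or $c$. The only such clique that lies in no face is $\{a,b,c\}$. In that case, up to symmetry, $T(ab)$ meets $T(c)$. This is excluded by coordinate $1$.
\end{proof}

Suppose now that each face $F$ of a neck is replaced by a patch $D_F$. Each vertex of these patches lies in a unique smallest cell $\alpha$. The \emph{nominal values} of its ends are the corresponding ends of $T(\alpha)$. We represent $D_F$ by Lemma~\ref{lem:box} and then reverse some coordinates, which exchanges lower and upper ends in these coordinates. The choices for two of the faces are given in Table~\ref{tab}, together with the resulting free ends. The choices for the other ten faces are their images under the group. The disk $D_F$ is oriented so that its corners are in counterclockwise order.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c}
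face & $(r_0,r_1,r_2)$ & reversed & side & direction & free on the side & also free\\
\hline
 & & & $XY$ & $1$ & $0^+,\ 2^+$ & $0^-(a)$\\
$aXY$ & $(a,Y,X)$ & $0$ & $aX$ & $2$ & $0^-,\ 1^-$ & $1^+(Y)$\\
 & & & $aY$ & $1$ & $0^-,\ 2^-$ & $2^+(X)$\\
\hline
 & & & $aY$ & $1$ & $0^+,\ 2^+$ & $0^-(b)$\\
$abY$ & $(b,a,Y)$ & $0,\ 1$ & $bY$ & $0$ & $1^+,\ 2^+$ & $1^-(a)$\\
 & & & $ab$ & $0$ & $1^-,\ 2^-$ & $2^+(Y)$
\end{tabular}
\caption{The patches of a neck. A corner inherits the free ends of its two sides.}
\label{tab}
\end{table}

\begin{lemma}
\label{lem:ends}
Consider an end, in coordinate $i$, of a vertex of $D_F$. If it is fixed in $D_F$, its nominal value is $(o_F)_i$. If it is free in $D_F$, its nominal value is at most $(o_F)_i-1$ for a lower end, and at least $(o_F)_i+1$ for an upper end.
\end{lemma}

\begin{proof}
This is clear for interior vertices. For $F=aXY$, the ends of the nominal boxes that agree with $o_F=(3,2,0)$ are
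$$a:0^+1^+2^+,\quad X:1^+2^-,\quad Y:1^-,\quad XY:0^-1^\pm2^-,\quad aX:0^+1^+2^\pm,\quad aY:0^+1^\pm2^+.$$
For $F=abY$, those that agree with $o_F=(0,2,-1)$ are
$$a:0^-1^+,\quad b:0^+,\quad Y:0^-1^-2^-,\quad aY:0^-1^\pm2^-,\quad bY:0^\pm1^-2^-,\quad ab:0^\pm1^+2^+.$$
These are exactly the ends that are not free in Table~\ref{tab}. All these boxes contain $o_F$ and have integer or infinite ends, which gives the statement on free ends.
\end{proof}

\section{Existence of chordless models}
\label{sec:existence}

We first reduce the problem to triangulations. This step is standard.

\begin{lemma}
\label{lem:triangulate}
A graph embedded with edge-width at least $w$ is an induced subgraph of a triangulation of the same surface with edge-width at least $w$.
\end{lemma}

\begin{proof}
Add paths of length at least $\max(w,3)$ between vertices of the graph until it is a map. Consider a face with boundary walk $v_1\dots v_\ell$. Draw a new cycle $y_1z_1\dots y_\ell z_\ell$ inside it. Join each $y_q$ to $v_q$, and each $z_q$ to $v_q$ and $v_{q+1}$. Repeat this inside the new cycle, $w$ times in all, and fill the last cycle with a central vertex. Do the same in every face.

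A non-contractible cycle of length less than $w$ would have to meet the map, so it would avoid the central vertices. Sending $y_q$ and $z_q$ to $v_q$, ring after ring, would turn it into a homotopic closed walk of the map that is no longer. There is no such walk.
\end{proof}

Our tool for finding subdivisions is the following theorem. It is usually stated with face-width, which equals edge-width in a triangulation (see also~\cite[Section~5.9]{MT01}).

\begin{theorem}[Robertson and Seymour \cite{RS88}]
\label{th:rs}
For every map $K$ on a surface $\Sigma$ other than the sphere, every triangulation of $\Sigma$ of sufficiently large edge-width contains $K$ as a surface minor. In particular, if $K$ has maximum degree three, the triangulation contains a subdivision of $K$, embedded as $K$ up to a homeomorphism of $\Sigma$.
\end{theorem}

We need to raise the degree from three to six. On the torus, a vertex with six disjoint outgoing paths is provided by a theorem of Fijav\v{z} quoted in~\cite{GL14}. We need many such vertices, in prescribed places.

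\begin{lemma}
\label{lem:six}
If $v_0v_1v_2v_3v_4$ is a shortest path in a triangulation, then one of $v_1,v_2,v_3$ has degree at least six.
\end{lemma}

\begin{proof}
Suppose not. Apart from its neighbors on the path, each of $v_1,v_2,v_3$ has at least one neighbor on each side of the path, and at most three in all. So it has a \emph{thin} side, with exactly one neighbor. The same side cannot be thin at $v_q$ and $v_{q+1}$, as the neighbor on that side would be adjacent to both $v_{q-1}$ and $v_{q+2}$.

Say that the right side is thin at $v_2$. Then the left side is thin at $v_1$ and $v_3$, and $v_2$ has exactly two neighbors $u,u'$ on the left. Now $v_0uu'v_4$ is a path of length three, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:subdivision}
Let $K$ be a map of maximum degree at most six on a surface $\Sigma$ other than the sphere. Let some disjoint triangular faces of $K$, whose vertices have degree three, be marked. Then every triangulation $G$ of $\Sigma$ of sufficiently large edge-width contains a subdivision of $K$, embedded as $K$, in which the marked triangles are faces of $G$.
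\end{lemma}

\begin{proof}
Suppose that a cycle of length at most five bounds a disk that contains no chord and at least two inner vertices. These vertices induce a connected graph, in which every vertex of the cycle has a neighbor. Contract them to one vertex $z$. The result is a triangulation. Its edge-width is not smaller, because a passage through $z$ can be replaced by at most two edges of the cycle.

Repeat this as long as possible, and let $G'$ be the final triangulation. A vertex created by a contraction has degree at most five, and degrees never increase. So every vertex of degree at least six of $G'$ is a vertex of $G$.

Form a map $K^+$ as follows. Consider a vertex of $K$ of degree $d\ge4$, or a marked triangle, for which we put $d=3$. Replace it by ten nested cycles $C_1,\dots,C_{10}$, crossed by $d$ disjoint radial paths from $C_1$ to the outermost cycle $C_{10}$. The radial paths end at $d$ \emph{terminals}, to which the $d$ outgoing edges are attached. Each radial path shares an edge with each cycle, so that $K^+$ has maximum degree three. By Theorem~\ref{th:rs}, $G'$ contains a subdivision of $K^+$.

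Consider the cycles that replace a vertex of $K$, and let $\Delta$ be the part of $G'$ in the closed disk bounded by $C_{10}$. A shortest path from a vertex of $C_1$ to $C_5$ has length at least four. By Lemma~\ref{lem:six}, some vertex $v$ strictly inside $C_5$ has degree at least six. We claim that $\Delta$ contains $d$ paths from $v$ to the terminals, disjoint except at $v$.

Otherwise, by Menger's theorem, a set $A\not\ni v$ of fewer than $d$ vertices separates $v$ from the terminals in $\Delta$. It misses one of $C_5,\dots,C_{10}$ and one of the radial paths, so it separates $v$ from that cycle. As $\Delta$ is triangulated, some cycle with all its vertices in $A$ surrounds $v$. An innermost such cycle has no chord in its disk, and has length at most five. By the definition of $G'$, its only inner vertex is $v$. This contradicts the degree of $v$.

For a marked triangle, take any face inside $C_1$. The same argument joins its vertices to the three terminals by disjoint paths, since two vertices do not span a cycle. Replacing the nested cycles by these paths and faces gives the required subdivision in $G'$.

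Finally, undo the contractions one at a time. A contracted vertex $z$ has at most three neighbors in the subdivision. They can be joined through the connected set from which $z$ was formed, by a path or a subdivided claw. If $z$ lies on a marked triangle $zuu'$, then $uu'$ is an edge of the surrounding cycle. In that case we replace $z$ by the third vertex of the face on $uu'$ inside the cycle. We then join this vertex through the connected set to the remaining neighbor.
\end{proof}

\begin{lemma}
\label{lem:model}
Every triangulation $G$ of the orientable surface of genus $g\ge1$ of sufficiently large edge-width contains a chordless model of $H_g$ in which $r_0r_1r_2$ and $r'_0r'_1r'_2$ are faces of $G$.
\end{lemma}

\begin{proof}
Zip each bundle of $H_g$ into a binary tree that reaches its head by a single edge. The vertices of the necks have degree six. The vertices $u_t,u'_t$ with $t\ge1$ now have degree five, and all other vertices have degree three. So Lemma~\ref{lem:subdivision} gives a model in which the two outer triangles are faces. Among all such models, choose one that minimizes the sum, over the edges of $H_g$, of the lengths of their paths.

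Suppose that an inner edge $uv$ of some $D_F$ has both ends on one side. Let $e$ be the corresponding edge of $H_g$. If $e$ is in a bundle, assume that $u$ comes before $v$ on the way to the head. Replace the part between $u$ and $v$ by the edge $uv$, in the path of $e$ and in every path of the same bundle that passes through $u$. The open disk between $uv$ and the replaced part lies in $D_F$, so it contains nothing of the model. Paths that joined the replaced part from the other side keep their course, and now merge with the rerouted ones at $v$. We obtain a model with a smaller sum, a contradiction.
\end{proof}

\section{Box representations on orientable surfaces}
\label{sec:assembly}

\begin{theorem}
\label{th:assembly}
If a triangulation $G$ contains a chordless model of $H_g$ in which the two outer triangles are faces, then $G$ has boxicity at most three.
\end{theorem}

\begin{proof}
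We keep the names $S$ and $S'$ for the subgraphs of $G$ drawn in the two sheets. The other vertices of $G$ lie in new cells, and we call them new. Let $\eps>0$ be small enough in terms of $g$.

\medskip\noindent
\emph{$\bullet$ The sheets.} Fill each hole with an auxiliary vertex adjacent to its whole boundary. Each sheet becomes a plane triangulation with a chordless model, and we represent it by~(\ref{eq:two}). The functions $\varphi$ are arbitrary for $S$, and will be chosen below for $S'$. We then discard the auxiliary vertices.

Consider a hole of $S$, with $m_t$ as the origin. The first steps of the three paths leaving $X$ have, in the coordinate of their color, the coarse positions of $U$, $Y$ and $W$. So the ends of $X$ are within $\eps$ of their nominal values, where $\infty$ stands for a number greater than $7$.

Let $q$ be an inner vertex of the path $XY$. Then $\lambda(q)=(2,2,0)$. Its arc of color $1$ follows the path, its arc of color $0$ enters $D_{XYU}$, and its arc of color $2$ enters the hole. By Lemma~\ref{lem:coarse}.(i), its box is within $\eps$ of $[2,8]\times\{2\}\times[0,2]$. This agrees with $T(XY)$ except for the end $0^-(q)$, which we will raise to a value within $\eps$ of $3$.

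Raising this end creates no intersection, and it destroys none within $S$. Indeed, the neighbors of $q$ in $S$ belong to $D_{XYU}$. Both sides of this patch at its corner of label $0$ have color $0$, so all its vertices have $0^+\ge 8-\eps$ by Lemma~\ref{lem:coarse}.(i). The same remarks apply to the images of $X$ and $XY$ under the group.

\medskip\noindent
\emph{$\bullet$ The necks.} Represent each patch $D_F$ of a neck as in Table~\ref{tab}. In each coordinate $i$, we may apply any increasing function to its fixed ends. We choose these functions with values within $\eps$ of the \emph{level} $(o_F)_i$. We need two agreements. An end that is fixed in several patches must get a single value. An end of a vertex of a sheet must get the value that it has in the sheet, unless it is one of the raised ends.

By Lemma~\ref{lem:ends}, patches that fix a common end have the same level. By the symmetry $\tau$, it is enough to describe coordinate $2$. The rows below list the patches of each level. A path written above an arrow stands for its list of breakpoints.
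$$\begin{array}{rl}
\text{level }3: & cZX\\[3pt]
\text{level }2: & S\link{YZ} bYZ\link{bZ} bcZ\\[3pt]
\text{level }-1: & S\link{2^-(Y)} abY\\[3pt]
\text{level }0: & S\link{\Lambda} aXY\link{aX} caX\link{ca} acX'\link{cX'} cX'Y'\link{\Lambda'} S'
\end{array}$$
Here $\Lambda$ is the list of the ends $2^-$ of the vertices of the path $XY$ other than $Y$, and $\Lambda'$ is its counterpart under $\rho$. The levels $-3$, $-2$ and $1$ are the images under $\rho$ of the first three rows.

From the lists in the proof of Lemma~\ref{lem:ends}, one reads that consecutive members of a row share exactly the ends written above the arrow. Non-consecutive members share only one of the ends $2^-(Z)$, $2^-(X)$, $2^+(a)$, $2^-(c)$, $2^+(X')$, and that end belongs to both lists between them.

Each list is strictly monotone along its path, in the same sense for the two members. Indeed, breakpoints increase towards the extremity whose nominal box lies above the level. The list $\Lambda$ decreases from $X$ on, both in $S$ and in $aXY$, and $\Lambda'$ is symmetric.

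We can therefore go through each row from left to right. At each step, we choose an increasing function that takes the values already assigned on one monotone list. We treat the rows of level $0$ first, for all necks and all coordinates. The last step of such a row chooses one of the functions $\varphi$ of $S'$. The points $m_t$ differ in every coordinate, so distinct rows choose distinct functions. We then choose the other functions of $S'$ arbitrarily and treat the remaining rows.

Now every end in a neck is within $\eps$ of its nominal value. By Lemma~\ref{lem:ends}, the free ends of each patch of a neck lie beyond all its fixed ends. So by Lemma~\ref{lem:box}, the boxes of its vertices represent that patch.

\medskip\noindent
\emph{$\bullet$ Verification.} Let $u,v$ be distinct vertices of $G$.

Suppose that they are in the same sheet. A patch of a neck meets a sheet in at most a vertex or a side, and that side has no chord in the patch. So the sheet is an induced subgraph of $G$, and the boxes meet if and only if $uv$ is an edge.

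Suppose that they are in different sheets. They are not adjacent, since no patch meets both sheets. Their boxes are disjoint by~(\ref{eq:above}) and Lemma~\ref{lem:far}.(i).

It remains to consider the case where $u$ is a new vertex of the neck of index $t$. If $u$ and $v$ belong to a patch $D_F$, their boxes meet if and only if $uv$ is an edge of $D_F$. If $uv$ is an edge of another patch, then $u$ and $v$ are on the side common to the two patches. Since the model is chordless, $uv$ is an edge of this side, and so of $D_F$.

Otherwise $u$ and $v$ are in no common patch, so they are not adjacent. If $v$ is in the same neck, the boxes are disjoint by Lemma~\ref{lem:cells}. If not, recall that the box of $u$ is within $\eps$ of $m_t+[-3,3]^3$. The boxes of the new vertices of other necks are far from this cube. If $v\in S$ is not on the boundary of the hole of index $t$, then~(\ref{eq:above}) holds for some $w\notin\{X_t,Y_t,Z_t\}$. So its box is far from the cube by Lemma~\ref{lem:far}.(ii). The case $v\in S'$ is symmetric.
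\end{proof}

Boxicity does not increase when passing to an induced subgraph. Thus Lemmas~\ref{lem:triangulate} and~\ref{lem:model} and Theorem~\ref{th:assembly} prove Theorem~\ref{th:main} for $g\ge1$. The case $g=0$ is Theorem~\ref{th:planar}.

\medskip
\begin{proof}[Proof of Corollary~\ref{cor:delete}]
We use induction on $g$, with $F(0)=0$. If the edge-width is at least $w_g$, we delete nothing. Otherwise we delete the vertices of a shortest non-contractible cycle. What remains is a disjoint union of at most two graphs of orientable genus less than $g$. Their representations can be placed side by side, so $F(g)=w_g+2F(g-1)$ suffices.
\end{proof}

\section{Non-orientable surfaces}
\label{sec:non}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Let $\Sigma$ be non-orientable. Repeated barycentric subdivision gives triangulations $G$ of $\Sigma$ of arbitrarily large edge-width whose only cliques are the vertices, edges and faces. Suppose that boxes of $\R^3$ represent $G$, and let $B$ be their union.

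Pairwise intersecting boxes have a common point, so the nerve of the family is the triangulated surface $\Sigma$. By the nerve theorem, the compact polyhedron $B$ is homotopy equivalent to $\Sigma$. Hence $H^2(B;\mathbb Z)=\mathbb Z/2$. By Alexander duality~\cite{Hat02}, this group is isomorphic to $\widetilde H_0(S^3\setminus B;\mathbb Z)$, which is free. This is a contradiction.
\end{proof}

\section{Conclusion}

We have shown that Conjecture~\ref{conj} holds for a surface if and only if it is orientable. Several questions remain.
\begin{itemize}
\item Do locally planar graphs on non-orientable surfaces have boxicity at most four?
\item Our value of $w_g$ comes from Theorem~\ref{th:rs}, and we have not estimated it. How small can it be, in particular on the torus?
\item Can the function of Corollary~\ref{cor:delete} be taken linear, as it can for boxicity five~\cite{Esp17}? Does the corollary hold on non-orientable surfaces, where deleting a vertex removes the obstruction of Section~\ref{sec:non}?
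\item Felsner and Francis~\cite{FF11} represented planar graphs by cubes. Can the boxes of Theorem~\ref{th:main} be cubes?
\end{itemize}

\end{document}
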